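\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theo}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Sp}{\mathrm{Spec}_m}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\tr}{\mathrm{tr}}

\title{$T$--genus, Casson invariant and size of Whitney towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $T$--genus of an algebraic knot is at least one fifth of its Casson invariant. This determines the $T$--genus of all torus knots up to a factor~$5$; it is quadratic in the slice genus. The proof applies to Whitney towers of every order. A knot with trivial Arf invariant bounds Whitney towers of arbitrarily high order, but we show that a single nonzero signature at $e^{2i\pi/m}$, $m\geq7$, forces their number of unpaired intersections to grow exponentially with the order. The same growth occurs for some topologically slice knots. Further, we prove that the $T$--genus is unbounded on twist knots, and on knots with trivial Alexander polynomial and unknotting number at most two. The tools are singular instantons with small holonomy and an estimate of the Chern--Simons invariants of iterated Bing doubles.
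\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $T$--genus of Murakami and Sugishita \cite{MS} is a concordance invariant which counts the borromean links needed to build a knot. Its parity is the Arf invariant and it is at least the slice genus. Moussard \cite{Mou} proved that it is also at least the balanced $4$--dimensional clasp number, and asked whether the gap can be arbitrarily large. She proposed the twist knots as a test case, with the conjecture that their $T$--genus grows linearly. In the other direction, the $T$--genus is at most the $\Delta$--unknotting number, which Nakamura, Nakanishi and Uchida \cite{NNU} identified with the Casson invariant for torus knots. For the torus knot $T_{p,q}$, these results leave the whole range from about $pq/2$ to about $p^2q^2/24$. We prove that the upper bound has the right order of magnitude. This is an analogue for $\Delta$--moves, up to a constant factor, of the Milnor conjecture. We also prove that the $T$--genus of twist knots is unbounded.

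A borromean link is the local model for an intersection of order one in a Whitney tower, so that the $T$--genus has a counterpart in each order. For knots, the existence of Whitney towers of a given order carries very little information: Schneiderman \cite{Sch} proved that the Arf invariant is the only obstruction, in all orders at once. We show that the size of these towers carries much more. For a large class of knots, which contains all algebraic knots except the trefoil, a tower of order $k$ has exponentially many unpaired intersections. We construct topologically slice knots with the same property, so that the obstruction belongs to the smooth category.

The idea is the following. Consider flat $\SU$--connections whose meridional holonomies are at a small distance $x$ from the identity. A commutator of $j$ meridians is then at a distance of order $x^j$. As a consequence, an intersection of order $k$ can only account for an amount of Chern--Simons invariant of order $x^{k+2}$. On the other hand, a nonzero signature forces the intersections to account together for a definite amount, which does not depend on $k$.

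The gauge theory relies on the singular instantons of Kronheimer and Mrowka \cite{KM1,KM2}. The argument with a compact moduli space and a single reducible is due to Fintushel and Stern \cite{FS}; for the control of compactness by Chern--Simons invariants, see Furuta \cite{Fur} and Hedden--Kirk \cite{HK}. The closest earlier work is that of Daemi and Scaduto \cite{DS}, who bound the clasp number using the Chern--Simons functional with traceless holonomy; the reducible connection we use on a blown-up disk appears there. Other holonomies were developed by Echeverria \cite{Ech}, Imori \cite{Imo} and Daemi--Imori--Sato--Scaduto--Taniguchi \cite{DISST}. Our contribution is to replace the cost of the double points by the much smaller Chern--Simons invariants of links which surround them, and to estimate these invariants.

We do not settle the linear rate conjectured in \cite{Mou}. Our lower bound for twist knots is the square root of the number of half-twists, when this number is odd. We do obtain the linear rate for their Whitney towers of order two.

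\vspace{1ex}

\noindent\textbf{Conventions.}
Manifolds and surfaces are smooth and oriented. The right-handed trefoil has signature $-2$ and bounds a disk with one positive double point. The letter $c$ stands for a positive universal constant, which may change from one occurrence to the next.

\section{Definitions and main statements} \label{secdef}

For a knot $K$, we denote by $\Delta_K$ the symmetrized Alexander polynomial, by $\sigma_K$ the Levine--Tristram signature function, and by $a_2(K)=\frac12\Delta_K''(1)$ the Casson invariant. The {\em $T$--genus} $T_s(K)$ is the least $N$ such that $K$ is joined to a split union of $N$ borromean links by a connected planar surface in $S^3\times[0,1]$. This agrees with the definition by triple points, see \cite{KMS} and \cite[Corollary~3.9]{Mou}. Since a $\Delta$--move is a band sum with a borromean link, $T_s(K)$ is at most the $\Delta$--unknotting number. An {\em algebraic knot} is the link of an irreducible plane curve singularity.

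\begin{theo}[Theorem~\ref{thalg}]
For any algebraic knot $K$, $T_s(K)\geq\frac15a_2(K)$. For torus knots,
$$\frac{(p^2-1)(q^2-1)}{120}\leq T_s(T_{p,q})\leq\frac{(p^2-1)(q^2-1)}{24}.$$
\end{theo}

A {\em Whitney tower} for $K$ is made of an immersed disk in $B^4$ bounded by $K$ and of successive layers of framed Whitney disks, which pair intersections among the earlier disks; see \cite{Sch,CST}. The first disk has order $0$, an intersection between disks of orders $i$ and $j$ has order $i+j$, and a Whitney disk pairing intersections of order $i$ has order $i+1$. The tower has {\em order $k$} if all its unpaired intersections have order at least~$k$. For $k\geq1$, let $w_k(K)$ be the least number of unpaired intersections in a tower of order $k$ for $K$, or $\infty$ if there is no such tower. This is a concordance invariant, which vanishes exactly on slice knots. By \cite{Sch}, it is finite for all $k$ if the Arf invariant of $K$ vanishes.

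Given an integer $m\geq3$, we set throughout
$$\omega=e^{2i\pi/m}\qquad\text{and}\qquad r=|1-\omega|=2\sin\frac\pi m.$$
Note that $r<1$ when $m\geq7$. In Section~\ref{secinst}, we define a number $\delta_m(K)>0$ from the Chern--Simons invariants of the $\SU$--representations of the knot group.

\begin{theo}[Theorem~\ref{thmain}]
If $m\geq7$, $\Delta_K(\omega)\neq0$ and $\sigma_K(\omega)\neq0$, then
$$T_s(K)\geq\frac{\pi^2\,\delta_m(K)}{\tan^3(\pi/m)}\qquad\text{and}\qquad w_k(K)\geq\frac{11\,\delta_m(K)}{k\,r^{k+2}}\quad\text{for all }k\geq1.$$
In particular, $w_k(K)$ grows at least exponentially with $k$.
\end{theo}

For nonzero integers $a$ and $b$, let $K(a,b)$ be the knot obtained from one component of the borromean link by surgeries of slopes $1/a$ and $1/b$ on the other two. It is a two-bridge knot of genus one. Up to mirror image, $K(n,1)$ and $K(n,-1)$ are the twist knots with $2n-1$ and $2n$ half-twists.

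\begin{theo}[Theorem~\ref{thtwist}]
For $a\geq b\geq1$, we have $c\,b\sqrt{ab}\leq T_s(K(a,b))\leq ab$. For even $n>0$, we have $cn\leq w_2(K(n,1))\leq n/2$.
\end{theo}

Thus $T_s(K(n,1))\geq c\sqrt n$, although $K(n,1)$ has unknotting number one. This answers \cite[Question~2.4]{Mou} on the family proposed there. The $T$--genus of $K(n,n)$ has order exactly $n^2$. No faster growth in the crossing number is possible, since the $\Delta$--unknotting number is at most quadratic in it, see \cite{BL}.

Finally, the signature hypothesis can be transferred from one knot to another.

\begin{theo}[Theorem~\ref{thtop}]
For all large $n$, there is a knot $J_n$ with trivial Alexander polynomial and unknotting number at most $2$, such that $T_s(J_n)\geq cn$ and $w_k(J_n)\geq\frac ck\left(\frac n2\right)^k$ for all $k\geq1$.
\end{theo}

These knots are topologically slice by Freedman's theorem \cite{FQ}. The following is left open.

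\begin{question}
What is the order of growth of $T_s(K(n,1))$? Is $T_s(K(n,-1))$ bounded?
\end{question}

We treat all the above invariants together. Say that a knot $K$ is {\em carried by} links $L_1,\dots,L_N$ if there are disjoint $4$--balls $B_1,\dots,B_N$ in the interior of $B^4$, and a connected planar surface properly embedded in their exterior, with boundary $K\subset\partial B^4$ and $-L_i\subset\partial B_i$. A knot $K$ is carried by $T_s(K)$ borromean links. If $K$ and $K'$ differ by a $\Delta$--move, then $K$ is carried by $K'$ and a borromean link. If one of the $L_i$ is a knot, it can be replaced in the list by links which carry it.

A {\em Bing link of order $j$} is a link obtained from the Hopf link by replacing $j$ times a component with its untwisted Bing double; any orientation is allowed. It is encoded by a unitrivalent tree with $j$ trivalent vertices, whose $j+2$ leaves are the components. It is brunnian, and for $j=1$ it is the borromean link. The following is standard.

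\begin{lemma} \label{lemmatower}
If $w_k(K)=N<\infty$, then $K$ is carried by $N$ Bing links of orders at least $k$.
\end{lemma}
\begin{proof}
By \cite[Lemma~13]{ST}, a tower can be split by finger moves without changing its unpaired intersections. The interior of each Whitney disk then contains a single unpaired intersection, or a single boundary arc of a Whitney disk, or no singularity. Remove the disks of the last kind by successive Whitney moves. All singularities now lie in disjoint balls, one for each unpaired intersection. The immersed disk meets such a ball in disks bounded by a Bing link whose order is that of the intersection, see \cite[Sections~1 and~3]{CST}. Indeed, a small sphere around the intersection point contains a Hopf link, and enlarging the ball along a framed Whitney disk Bing doubles one component. The rest of the immersed disk is the required planar surface.
\end{proof}

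\section{Instantons and planar surfaces} \label{secinst}

In this section, we compare the Chern--Simons invariants of a knot with those of links which carry it. Fix $m\geq3$.

Let $S$ be a surface properly embedded in a $4$--manifold $Z$. View $Z$ as an orbifold with isotropy group $\Z/2m$ along $S$. A {\em singular connection} on $(Z,S)$ is an orbifold $\SU$--connection whose limit holonomy around the meridians of $S$ is conjugate to $\mathrm{diag}(e^{i\pi/m},e^{-i\pi/m})$. These are the connections of \cite{KM1} with holonomy parameter $\frac1{2m}$. We use orbifold metrics, for which the Fredholm theory and Uhlenbeck's theorems hold as in the nonsingular case, see \cite[Sections~2 and~3]{KM2} and \cite[Section~2]{Imo}. An {\em instanton} is an anti-self-dual singular connection of finite energy.

Set $\kappa(A)=\frac1{8\pi^2}\int\tr(F_A\wedge F_A)$. For an instanton, this is the energy $\frac1{8\pi^2}\|F_A\|^2$. On a closed pair, with instanton number $\mathsf k$ and monopole number $\mathsf l$, we have by \cite{KM1}
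\begin{equation} \label{eqenergy}
\kappa(A)=\mathsf k+\frac{\mathsf l}m-\frac{S\cdot S}{4m^2},
\end{equation}
and, if $S$ is connected of genus $g$, the virtual dimension of the moduli space is
\begin{equation} \label{eqdim}
8\mathsf k+4\mathsf l-3\left(1-b_1(Z)+b^+(Z)\right)-2(g-1).
\end{equation}

Now assume that $\partial(Z,S)=(S^3,L)$. Then $S$ has a class in $H_2(Z,\partial Z)\cong H_2(Z)$, with square $S\cdot S$. Define the {\em level} of a singular connection $A$ as
$$\ell(A)=-\frac{S\cdot S}{4m^2}-\kappa(A).$$
We use the same definition after attaching a cylindrical end.

Let $R_m(L)$ be the space of representations $\pi_1(S^3\setminus L)\to\SU$ which send all meridians to elements of trace $2\cos(\pi/m)$. Any $\rho\in R_m(L)$ defines a flat singular connection on $(S^3,L)$. Extend it to a singular connection $A$ on some pair $(Z,S)$ and set
$$\cs(\rho)=\ell(A)\in\R\big/\tfrac1m\Z.$$
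Gluing two extensions and applying \eqref{eqenergy} shows that this depends only on $\rho$. The abelian representation $\theta$ which sends all meridians to the same element has a flat extension to $B^4$, singular along a pushed-in Seifert surface, so that $\cs(\theta)=0$. The underlying orbifold bundle on $(S^3,L)$ does not depend on $\rho$, hence extensions always exist.

A path of flat connections contributes nothing to $\kappa$. Since $R_m(L)$ is a real algebraic set, $\cs$ takes finitely many values. The set $\Sp(L)\subset\R$ of all their lifts is thus closed and discrete. For a knot $K$, set
$$\delta_m(K)=\min\{|v|\ :\ v\in\Sp(K),\ v\neq0\}>0.$$

\begin{lemma} \label{lemmalevel}
The level of an instanton on a pair with one cylindrical end, modelled on $(S^3,L)$, belongs to $\Sp(L)$.
\end{lemma}
\begin{proof}
The energy on the slab $[t,t+1]\times S^3$ tends to $0$. By Uhlenbeck's theorem, along a sequence $t\to\infty$, the connections on these slabs converge up to gauge to a flat connection $\rho$. Cutting off in the slabs gives extensions of $\rho$ whose levels converge to that of the instanton.
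\end{proof}

\begin{theorem} \label{thgauge}
Let $K$ be a knot with $\Delta_K(\omega)\neq0$ and $\sigma_K(\omega)<0$, carried by links $L_1,\dots,L_N$. Assume that the components of $L_i$ bound immersed disks in $B^4$ with $n_i$ positive double points in total, and any number of negative ones. Let $e_i$ be the largest element of $\Sp(L_i)$ which is at most $n_i/m^2$. Then
$$\delta_m(K)\leq e_1+\dots+e_N.$$
\end{theorem}
\begin{proof}
Assume that $\sum e_i<\delta_m(K)$. Fill in each ball $B_i$ with the given disks and blow up all the double points. This gives a pair $(Z_i,S_i)$, where $Z_i$ is a connected sum of $B^4$ with copies of $\overline{\C P}{}^2$. The class of $S_i$ is twice the sum of the suitably oriented exceptional classes of the positive double points, so that $S_i\cdot S_i=-4n_i$. Together with the planar surface, we get a simply connected negative definite manifold $Z$ and an embedded disk $S\subset Z$ bounded by $K$. Attach a cylindrical end. With $n=\sum n_i$, the level on $(Z,S)$ is $\ell=n/m^2-\kappa$.

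\smallskip
\noindent\underline{Step 1}: there is a metric for which all instantons on $(Z,S)$ have nonpositive level.

Insert a neck of length $R$ along each $\partial B_i$. Suppose that, for a sequence $R\to\infty$, there are instantons $A_R$ of positive level, on arbitrary bundles. By Lemma~\ref{lemmalevel}, $\kappa(A_R)\leq n/m^2-\delta_m(K)$. Pass to an Uhlenbeck limit on each $(Z_i,S_i)$ and remove the point singularities. We get instantons $A_i$ on these pairs, with cylindrical ends, such that $\sum\kappa(A_i)\leq n/m^2-\delta_m(K)$. This means that $\sum\ell(A_i)\geq\delta_m(K)$. But $\ell(A_i)$ belongs to $\Sp(L_i)$ by Lemma~\ref{lemmalevel}, and it is at most $n_i/m^2$ since energy is nonnegative. Hence $\ell(A_i)\leq e_i$, a contradiction. From now on, we fix a large $R$.

\smallskip
\noindent\underline{Step 2}: there is a unique reducible instanton of level zero.

A reducible instanton preserves a splitting $\xi\oplus\xi^{-1}$. Since $S$ is connected, we can assume that the meridional holonomy of $\xi$ is the same prescribed eigenvalue all along $S$, so that $\xi$ has Chern--Weil class $u+\frac1{2m}[S]$ with $u\in H^2(Z;\Z)$. As $Z$ is simply connected and negative definite, Hodge theory gives exactly one reducible instanton for each $u$. In the basis of exceptional classes, with the $n$ positive double points listed first, its energy is
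$$\sum_{j\leq n}\left(u_j+\frac1m\right)^2+\sum_{j>n}u_j^2.$$
Since $m\geq3$, this equals $n/m^2$ if and only if $u=0$. Let $A_0$ be the corresponding instanton.

The limit of $A_0$ on the end is $\theta$. It is nondegenerate, because $\Delta_K(\omega)\neq0$ means that the cohomology of the knot complement twisted by $\omega$ vanishes. Let $\mathcal M$ be the moduli space of instantons which differ from $A_0$ by an exponentially decaying form, modulo the gauge transformations whose limit lies in the stabilizer $\mathrm U(1)$ of $\theta$. All its points have level zero, and $A_0$ is the only reducible one.

\smallskip
\noindent\underline{Step 3}: $\mathcal M$ is compact.

An Uhlenbeck limit of a sequence in $\mathcal M$ is an instanton on $(Z,S)$ of energy at most $n/m^2$. By Step~1, its energy is exactly $n/m^2$. Hence there is no bubbling and no energy escapes along the end. Far enough on the end, the connections of the sequence thus remain close to $\theta$, and they decay exponentially in a uniform way since $\theta$ is nondegenerate. So the convergence holds in $\mathcal M$, as in \cite[Sections~4.2 and~5.1]{Don}.

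\smallskip
\noindent\underline{Step 4}: $\mathcal M$ has virtual dimension $2h-1$, where $h=-\sigma_K(\omega)/2\geq1$.

The deformation complex of $A_0$ splits along $\R\oplus\xi^2$. The real part contributes $-1$ to the dimension. Let $h=\dim H^1-\dim H^0-\dim H^2_+$ be the complex index of the second part. To compute it, take a Seifert surface $F$ of genus $g$ for $K$, pushed into $B^4$, and the flat extension of $\theta$ to $(B^4,F)$. The cohomology of $B^4\setminus F$ twisted by $\omega$ is concentrated in degree $2$, where it has dimension $2g$ and signature $\sigma_K(\omega)$ \cite{Viro}. So the corresponding index on $-(B^4,F)$ is $-g+\sigma_K(\omega)/2$. The union of $(Z,S)$ and $-(B^4,F)$ is a closed pair with $\mathsf k=\mathsf l=0$ and $b_1=b^+=0$. There the virtual dimension \eqref{eqdim} is $-1-2g$, so that the complex index is $-g$. The twisted cohomology of the cross-section vanishes, hence the complex index is additive, and $h=-\sigma_K(\omega)/2$.

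\smallskip
We conclude as in \cite{FS}. A neighborhood of $A_0$ in $\mathcal M$ is the quotient of the zero set of an equivariant map germ $\C^{h+d}\to\C^d$ by the scalar action of $\mathrm U(1)/\{\pm1\}$. Perturb this map near the origin by a small surjective complex linear map. Then make the equation transverse at the irreducible solutions by a small finite rank perturbation, supported near the compact space $\mathcal M$. The perturbed moduli space is compact, and it is a manifold except at $A_0$, where it is a cone on $\C P^{h-1}$. Removing the cone gives a compact manifold of irreducible connections with boundary $\C P^{h-1}$. This is impossible if $h=1$. If $h>1$, the base point fibration at a point of $Z\setminus S$ is an $\mathrm{SO}(3)$--bundle on this manifold, which reduces to the Hopf bundle on the boundary. The $(h-1)$--th power of its second Stiefel--Whitney class is nonzero on $\C P^{h-1}$, which is impossible on a boundary.
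\end{proof}

\section{Chern--Simons invariants of Bing links}

Identify $\SU$ with the unit quaternions and its Lie algebra with $\R^3$, so that $\tr(XY)=-2X\cdot Y$. For $g\in\SU$, define $\vartheta(g)\in[0,\pi]$ by $\mathrm{Re}\,g=\cos\vartheta(g)$. This function is subadditive and invariant under conjugation and inversion. From $|gh-hg|=2|\mathrm{Im}\,g\times\mathrm{Im}\,h|$, we get the classical inequality
\begin{equation} \label{eqcomm}
\sin\frac{\vartheta([g,h])}2\leq\sin\vartheta(g)\,\sin\vartheta(h).
\end{equation}

Let $E$ be the exterior of a link $L$, with meridians $\mu_i$ and preferred longitudes $\lambda_i$. A representation $\rho:\pi_1(E)\to\SU$ is {\em tame} if it sends none of them to $-1$. Let then $X_i$ and $Y_i$ be the logarithms of $\rho(\mu_i)$ and $\rho(\lambda_i)$ of norm less than $\pi$; they commute. Take coordinates $(x,y)\in(\R/\Z)^2$ along $(\mu_i,\lambda_i)$, and represent $\rho$ by a flat connection form $A$ equal to $X_i\,dx+Y_i\,dy$ near the $i$--th torus. Set
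$$\CS(\rho)=\frac1{8\pi^2}\int_E\tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big)\in\R/\Z.$$
This is well-defined, since two choices of $A$ differ by a gauge transformation which is constant near each torus. It is additive when exteriors are glued by exchanging a meridian and a longitude. The next lemma is a version of formulas of Kirk and Klassen \cite{KK}.

\begin{lemma} \label{lemmaKK}
Along a path of tame representations,
\begin{equation} \label{eqvar}
d\,\CS=\frac1{4\pi^2}\sum_i(Y_i\cdot dX_i-X_i\cdot dY_i).
\end{equation}
If the linking numbers of $L$ vanish and $\rho\in R_m(L)$ is tame, then
\begin{equation} \label{eqcs}
\cs(\rho)=-\CS(\rho)-\frac1{4\pi^2}\sum_iX_i\cdot Y_i\mod\tfrac1m\Z.
\end{equation}
In particular, if $L$ is a knot and $\rho$ is the end of a path of tame representations which starts at the trivial one, then $\cs(\rho)=-\frac1{2\pi^2}\int Y\cdot dX$.
\end{lemma}
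\begin{proof}
Along a path of flat connections, the derivative of the Chern--Simons form is $-d\,\tr(A\wedge\dot A)$. Stokes' formula gives \eqref{eqvar}.

For \eqref{eqcs}, we build a singular connection on $[0,1]\times(S^3,L)$. On $[0,1]\times E$, take $tA$; this contributes $\CS(\rho)$ to $\kappa$. On the $i$--th solid torus, take $fX_i\,dx+tY_i\,dy$, where $f$ is a function of $t$ and of the distance to the core, equal to $1$ near the core, to $t$ near the boundary, and to $1$ when $t=1$. This contributes
$$\frac1{8\pi^2}\,2\,\tr(X_iY_i)\int_0^1(t-1)\,dt=\frac{X_i\cdot Y_i}{4\pi^2}.$$
The components of $L$ bound disjoint surfaces in $B^4$, over which their preferred framings extend. At $t=0$, our connection is trivial on $E$ and pulled back from the normal disk on each solid torus. It extends to $B^4$ in the same form, with $F\wedge F=0$.
\end{proof}

The group of the borromean link is generated by meridians $\mu_1,\mu_2,\mu_3$, with relations $[\mu_i,\lambda_i]=1$, where $\lambda_3=\mu_1^{-1}\mu_2\mu_1\mu_2^{-1}$ and $\lambda_1,\lambda_2$ are obtained by cyclic permutation. The $\lambda_i$ are the longitudes up to inversion; orientations will play no role in our estimates. For a representation $\rho$, set $x_i=\vartheta(\rho(\mu_i))$ and $y_i=\vartheta(\rho(\lambda_i))$. We say that $\rho$ is {\em small} if $x_i<\pi/2$ for all $i$, and we then set $t_i=\tan x_i$. A small representation is tame by \eqref{eqcomm}. We say that $\rho$ is {\em degenerate} if it is abelian or kills a meridian. The relations below are known in the setting of cone manifolds, see \cite{Med}; we need them for all small representations.

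\begin{lemma} \label{lemmarep}
The conjugacy classes of small nondegenerate representations of the borromean link group are smoothly parametrized by the solutions $(t_1,t_2,t_3,s)\in(0,\infty)^3\times\R$ of
\begin{equation} \label{eqquartic}
s^4+s^2(1+t_1^2+t_2^2+t_3^2)=t_1^2t_2^2t_3^2.
\end{equation}
Moreover, $Y_i$ is a multiple of $X_i$ with the sign of $-s$, and
\begin{equation} \label{eqtan}
t_i\tan\frac{y_i}2=|s|.
\end{equation}
\end{lemma}
\begin{proof}
Write $\rho(\mu_i)=(1+A_i)/|1+A_i|$, with $A_i\in\R^3$ and $|A_i|=t_i>0$. Up to cyclic permutation, $W=A_1\times A_2$ is nonzero. Set $s=A_1\cdot A_2$. Then
$$\rho(\lambda_3)-1=-\frac{2(1-A_1)W(1-A_2)}{(1+t_1^2)(1+t_2^2)}=-\frac{2(|W|^2+V)}{(1+t_1^2)(1+t_2^2)},$$
where $V=(1+s)W+(t_2^2-s)A_1+(t_1^2-s)A_2$. We have
$$V\cdot A_1=V\cdot A_2=|W|^2\qquad\text{and}\qquad V\cdot W=(1+s)|W|^2.$$
The relation $[\mu_3,\lambda_3]=1$ says that $A_3$ is parallel to $V$; it implies $A_3\cdot A_1=A_3\cdot A_2$. The vector $V$ is parallel neither to $A_1$ nor to $A_2$, since $1+s$ and $t_i^2-s$ cannot both vanish. Hence the same argument applies to the other two relations, and we get $A_3=sV/|W|^2$, that is
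\begin{equation} \label{eqsym}
A_1\cdot A_2=A_2\cdot A_3=A_3\cdot A_1=s,\qquad\det(A_1,A_2,A_3)=s(1+s).
\end{equation}
Computing the Gram determinant gives \eqref{eqquartic}. The formula for $\rho(\lambda_3)$ gives the sign of $Y_3$ and $\tan(y_3/2)=|W|^2/|V|=|s|/t_3$; the other indices follow by symmetry.

Conversely, \eqref{eqquartic} implies $0<|s|<t_1t_2$. So there are independent vectors $A_1,A_2$ with norms $t_1,t_2$ and product $s$, unique up to rotation. Set $A_3=sV/|W|^2$. Then \eqref{eqsym} holds, and the Gram determinant gives $|A_3|=t_3$. The conditions \eqref{eqsym} are cyclically symmetric and imply the three relations.
\end{proof}

\begin{lemma} \label{lemmaborro}
For any small representation $\rho$ of the borromean link group, we can write $\CS(\rho)=v_1+v_2+v_3$ modulo $\Z$, with
$$|v_i|\leq\frac{t_1t_2t_3}{2\pi^2}\qquad\text{and}\qquad\Big|v_i+\frac{X_i\cdot Y_i}{4\pi^2}\Big|\leq\frac{t_1t_2t_3}{3\pi^2}.$$
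\end{lemma}
\begin{proof}
We join the trivial representation to $\rho$ by a path, and we take the terms of \eqref{eqvar}, namely $v_i=\frac1{4\pi^2}\left(2\int Y_i\cdot dX_i-X_i\cdot Y_i\right)$.

If $\rho$ is degenerate, use the vectors $uA_i$ for $u\in[0,1]$. For each $i$, one of $X_i$ and $Y_i$ vanishes all along this path, so that there is nothing to prove.

Otherwise, use the parameters $(ut_1,ut_2,ut_3,s(u))$, where $s(u)$ is the solution of \eqref{eqquartic} with the sign of $s$. Then $|s(u)|\leq u^3t_1t_2t_3$, so that $y_1(u)\leq2u^2t_2t_3$ by \eqref{eqtan}, while $0\leq x_1'(u)\leq t_1$. Thus $2\int Y_1\cdot dX_1$ and $X_1\cdot Y_1$ have the same sign, and their absolute values are at most $\frac43t_1t_2t_3$ and $2t_1t_2t_3$ respectively. The same holds for the other indices.
\end{proof}

Set $\varepsilon_1=\pi^{-2}\tan^3(\pi/m)$, and $\varepsilon_j=j\,r^{j+2}/34$ for $j\geq2$. For $m\geq7$, we have $\tan(\pi/m)\leq r/\sqrt3$, so that $\varepsilon_j\leq j\,r^{j+2}/34$ holds for $j=1$ as well.

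\begin{proposition} \label{propbing}
If $m\geq7$ and $L$ is a Bing link of order $j\geq1$, then
$$\Sp(L)\subset[-\varepsilon_j,\varepsilon_j]+\tfrac1m\Z.$$
\end{proposition}
\begin{proof}
For $j=1$, this follows from \eqref{eqcs} and the second inequality of Lemma~\ref{lemmaborro}.

Bing doubling amounts to gluing a borromean link exterior, exchanging a meridian and a longitude. Hence the exterior of $L$ is a union of $j$ borromean exteriors $E_\nu$, one for each trivalent vertex $\nu$ of the tree. For an edge $e$ at $\nu$, let $\mu_{\nu,e}$ be the corresponding meridian of $E_\nu$, and let $n(\nu,e)$ be the number of leaves reached from $\nu$ through $e$. Given $\rho\in R_m(L)$, we claim that $x=\vartheta(\rho(\mu_{\nu,e}))$ satisfies
$$x<\frac\pi6\qquad\text{and}\qquad2\sin x\leq r^{n(\nu,e)}.$$
If $e$ ends at a leaf, then $x=\pi/m$. Otherwise, $\mu_{\nu,e}$ is a longitude of the neighboring piece, so it is a commutator of the other two meridians of that piece, up to conjugations and inversions. By induction on $n(\nu,e)$ and by \eqref{eqcomm}, $\sin(x/2)\leq r^{n(\nu,e)}/4$, which implies the claim.

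So the restriction of $\rho$ to $E_\nu$ is small. The three numbers $n(\nu,e)$ add up to $j+2$, hence this restriction satisfies $t_1t_2t_3\leq r^{j+2}/(3\sqrt3)$. By additivity of $\CS$, by \eqref{eqcs} and by Lemma~\ref{lemmaborro}, $\cs(\rho)$ is a sum of $3j$ terms, each of absolute value at most $r^{j+2}/(6\sqrt3\pi^2)$. It remains to note that $2\sqrt3\pi^2>34$.
\end{proof}

\begin{theorem} \label{thmain}
Let $m\geq7$ and let $K$ be a knot with $\Delta_K(\omega)\neq0$ and $\sigma_K(\omega)\neq0$. If $K$ is carried by Bing links of orders $j_1,\dots,j_N\geq1$, then
$$\delta_m(K)\leq\varepsilon_{j_1}+\dots+\varepsilon_{j_N}.$$
Consequently, $T_s(K)\geq\delta_m(K)/\varepsilon_1$ and $w_k(K)\geq11\,\delta_m(K)/(k\,r^{k+2})$ for all $k\geq1$.
\end{theorem}
\begin{proof}
Taking mirror images preserves $\delta_m$ and the class of Bing links of a given order, so we can assume that $\sigma_K(\omega)<0$.

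In a Bing link of order $j\geq1$, consider the two components created by the last doubling. Two crossing changes between them, of opposite signs, turn them into a split trivial link. The remaining components form a trivial link by the brunnian property. Hence Theorem~\ref{thgauge} applies with $n_i=1$, whatever the order.

Since $r\leq2\sin(\pi/7)<0.868$, we have $jr^{j-1}<3$ for all $j\geq1$. With $r<2\pi/m$, this gives $\varepsilon_j<4/m^2$, and thus $1/m^2<1/m-\varepsilon_j$. By Proposition~\ref{propbing}, any element of the spectrum which is at most $1/m^2$ is at most $\varepsilon_j$. So $e_i\leq\varepsilon_{j_i}$, which proves the first assertion and the bound on $T_s$.

Finally, for $i\geq0$, we have $(k+i)r^i\leq k(i+1)r^i<3k$. Hence
\begin{equation} \label{eqeps}
\varepsilon_j\leq\frac{k\,r^{k+2}}{11}\qquad\text{for all }j\geq k,
\end{equation}
and the bound on $w_k$ follows from Lemma~\ref{lemmatower}.
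\end{proof}

\section{Algebraic knots and twist knots}

A nontrivial algebraic knot $K$ is the $(p,q)$--cable of a knot $J$, with $p,q\geq2$, where either $J$ is trivial, or $J$ is an algebraic knot whose own parameters $(p',q')$ satisfy $q>pp'q'$; see \cite{EN}. We call $(p,q)$ the {\em last pair} of $K$. Recall that $\Delta_K(t)=\Delta_J(t^p)\Delta_{T_{p,q}}(t)$.

\begin{proposition} \label{propalg}
Let $K$ be an algebraic knot with last pair $(p,q)$, and assume that $pq/2<m<pq$. Then $\Delta_K(\omega)\neq0$, $|\sigma_K(\omega)|=2$, and
$$\Sp(K)\subset\{0,\pm d\}+\tfrac1m\Z,\qquad\text{where}\quad d=\frac{pq}4\Big(\frac1m-\frac1{pq}\Big)^2<\frac1{4m}.$$
In particular, $\delta_m(K)\geq d$.
\end{proposition}
\begin{proof}
By induction on the number of cablings, the only root of $\Delta_K$ with argument in $(0,4\pi/pq)$ is the simple root $e^{2i\pi/pq}$. Indeed, the positive arguments of the roots of $\Delta_J(t^p)$ are at least $2\pi/(pp'q')>2\pi/q$. This gives the first two assertions.

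The group of $T_{p,q}$ is $\langle u,v\mid u^p=v^q\rangle$, with meridian $\mu=u^iv^j$, where $iq+jp=1$, and longitude $\lambda=u^p\mu^{-pq}$. A nonabelian representation sends $u^p$ to $\pm1$. Following \cite{Kla}, vary the angle between the axes of the images of $u$ and $v$. The real part of the image of $\mu$ is a nonconstant affine function of the cosine of this angle. Hence $x=\vartheta(\rho(\mu))$ can be decreased strictly until the representation becomes abelian, at a value $x_0$. There, $\lambda$ has trivial image while $u$ has not, so that $x_0$ is a positive multiple of $\pi/pq$. Thus any nonabelian representation has $x>\pi/pq$. If moreover $x=\pi/m<2\pi/pq$, then $x_0=\pi/pq$, and $|Y|=pq(|X|-x_0)<\pi$ along the path. Complete the path by abelian representations, on which $Y=0$. Lemma~\ref{lemmaKK} gives
$$\cs(\rho)=\pm\frac{pq}{4\pi^2}\Big(\frac\pi m-\frac\pi{pq}\Big)^2=\pm d.$$

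In general, we claim that any representation of the group of $K$ with $x\leq2\pi/pq$ factors through the group of $T_{p,q}$; in particular, it is abelian if $x\leq\pi/pq$. A meridian of $J$ is a product of $p$ conjugates of $\mu$, so its image has angle at most $2\pi/q<\pi/p'q'$. By induction, the representation is abelian on the exterior of $J$. It thus factors through the map which collapses this exterior onto a solid torus, as claimed. This map preserves the meridian and the longitude of $K$, so that the same path computes $\cs(\rho)$.
\end{proof}

Taking $m=pq-1$, we see that Theorem~\ref{thmain} applies to all nontrivial algebraic knots except the trefoil.

\begin{theorem} \label{thalg}
For any algebraic knot $K$, $T_s(K)\geq\frac15a_2(K)$. If $K=T_{p,q}$, then also $T_s(K)\leq a_2(K)=\frac1{24}(p^2-1)(q^2-1)$.
\end{theorem}
\begin{proof}
The upper bound holds because the $\Delta$--unknotting number of a torus knot is $a_2$ \cite{NNU}.

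Let $(p,q)$ be the last pair of $K$ and set $n=pq$. If $n<24$, then $K$ is a torus knot and $(p+1)(q+1)\leq36$. Its slice genus is $\frac12(p-1)(q-1)$ \cite{KM1}, which is at least $\frac13a_2(K)$ and is a lower bound for $T_s(K)$.

Assume that $n\geq24$. From $a_2(K)=p^2a_2(J)+\frac1{24}(p^2-1)(q^2-1)$ and $q>pp'q'$, we get $a_2(K)<n^2/24$ by induction. Take $m=\lfloor n/2\rfloor+1\geq13$ and $x=\pi/m$. Theorem~\ref{thmain} and Proposition~\ref{propalg} give
$$T_s(K)\geq\frac{m(n-m)^2}{4\pi n}\,(x\cot x)^3.$$
Here $m(n-m)^2\geq\frac18(n+2)(n-2)^2\geq0.91\,n^3/8$ and $(x\cot x)^3\geq0.94$. Hence $T_s(K)\geq0.85\,n^2/(32\pi)>n^2/120$.
\end{proof}

The freedom to use other links than Bing links in Theorem~\ref{thgauge} gives a linear bound on a family with clasp number one.

\begin{proposition}
For $n\geq3$, the knot $D_n=T_{2,2n+1}\sharp-T_{2,2n-1}$ becomes slice after one crossing change, and $T_s(D_n)\geq n/4$.
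\end{proposition}
\begin{proof}
The first assertion is clear. The knot $T_{2,2n+1}$ is carried by $D_n$ and $T_{2,2n-1}$, hence by $T_s(D_n)$ borromean links and $T_{2,2n-1}$. Take $m=2n+2$, and let $d_\pm$ be the numbers given by Proposition~\ref{propalg} for $T_{2,2n\pm1}$. The signature of $T_{2,2n+1}$ at $\omega$ is $-2$. The knot $T_{2,2n-1}$ bounds a disk with $n-1$ positive double points, and $(n-1)/m^2<1/m-d_-$. So its contribution to Theorem~\ref{thgauge} is at most $d_-$, and
$$T_s(D_n)\,\varepsilon_1\geq d_+-d_-=\frac1{m^2}-\frac1{16n^2-4}\geq\frac1{2m^2}.$$
Since $\varepsilon_1<4/m^3$ for $m\geq8$, we get $T_s(D_n)\geq m/8$.
\end{proof}

We turn to the knots $K(a,b)$. With $z=2-t-t^{-1}$, their Alexander polynomial is $1-abz$.

\begin{proposition} \label{proptwist}
Let $a\geq|b|\geq1$, $P=a|b|$ and $m=\lceil6\sqrt P\,\rceil$. Set $K=K(a,b)$.
\begin{itemize}
\item If $b<0$, then $\Delta_K(\omega)\neq0$, $\sigma_K(\omega)=0$, and all elements of $R_m(K)$ are abelian.
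\item If $b>0$ and $P$ is large enough, then $\Delta_K(\omega)\neq0$, $|\sigma_K(\omega)|=2$ and $\delta_m(K)\geq c/a$.
\end{itemize}
\end{proposition}
\begin{proof}
Set $x=\pi/m$ and $x_0=\arcsin\frac1{2\sqrt P}$. As $P\to\infty$, $x\sqrt P\to\frac\pi6$ and $x_0\sqrt P\to\frac12$, so that $x-x_0\geq c/\sqrt P$ for large $P$. If $b>0$, the roots of $\Delta_K$ are $e^{\pm2ix_0}$. If $b<0$, there is no root on the unit circle. This gives the assertions on $\Delta_K$ and $\sigma_K$.

Let $\rho\in R_m(K)$ be nonabelian. It is a representation of the borromean link group with $x_1=x$, $\rho(\mu_2)=\rho(\lambda_2)^{\pm a}$ and $\rho(\mu_3)=\rho(\lambda_3)^{\pm b}$. By \eqref{eqcomm} and the concavity of the sine, we get successively
$$y_3\leq2x,\qquad x_3\leq|b|y_3\leq2|b|x,\qquad y_2\leq2x\sin x_3\leq4|b|x^2.$$
Since $Px^2\leq\pi^2/36$, both $ay_2$ and $|b|y_3$ are less than $\pi/2$. So $\rho$ is small, with $x_2=ay_2$ and $x_3=|b|y_3$. If it killed one of $\mu_2$ and $\mu_3$, it would kill both and be abelian. Hence Lemma~\ref{lemmarep} applies, and $\tau=|s|$ satisfies
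\begin{equation} \label{eqtau}
\tau=\tan\frac{y_2}2\,\tan(ay_2)=\tan\frac{y_3}2\,\tan(|b|y_3).
\end{equation}

We now let $\tau$ decrease to $0$, keeping the sign of $s$. Define $y_2,y_3$ by \eqref{eqtau} and set $x_2=ay_2$, $x_3=|b|y_3$; these are increasing functions of $\tau$. For $i=2,3$, set $U_i=\sin^2(y_i/2)=\tau^2/(\tau^2+t_i^2)$. Equation \eqref{eqquartic} is equivalent to $\sin^2x_1=\Phi(\tau)$, where
$$\Phi=U_2+U_3-U_2U_3+\frac{U_2U_3}{\tau^2}>0.$$
This can be rewritten as
$$1-\Phi=(1-U_2)\Big(1-\frac{U_3}{\sin^2x_2}\Big)=(1-U_3)\Big(1-\frac{U_2}{\sin^2x_3}\Big).$$
The product of the two fractions equals $\frac{U_2}{\sin^2x_2}\cdot\frac{U_3}{\sin^2x_3}$, which increases with $\tau$. So between any two values of $\tau$, at least one of the two fractions increases. Since $U_2$ and $U_3$ increase as well, $\Phi(\tau)<1$ implies $\Phi(\tau')<\Phi(\tau)$ for all $\tau'<\tau$. Hence $\sin^2x_1=\Phi(\tau)$ can be solved all along, and Lemma~\ref{lemmarep} gives a path of nonabelian representations of the group of $K$, on which $x_1$ is strictly monotone.

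We have $U_2/\tau=\sin y_2/(2\tan(ay_2))\leq1/(2a)$, and similarly $U_3/\tau\leq1/(2|b|)$, with equalities in the limit $\tau\to0$. So the path converges to an abelian representation with $x_1=x_0$. An abelian limit of nonabelian representations satisfies $\Delta_K(e^{2ix_0})=0$ \cite[Theorem~19]{Kla}. Thus $\rho$ does not exist if $b<0$.

Assume that $b>0$. The same inequalities give $\sin^2x_1-\sin^2x_0\leq U_2+U_3\leq\tau/b$. By \eqref{eqtan},
$$\tan\frac{y_1}2\geq\frac{b\,(\sin^2x_1-\sin^2x_0)}{\tan x}.$$
For large $P$, and for $x_1$ in the upper half of $[x_0,x]$, the right-hand side is at least $cb/\sqrt P$. As $b\leq\sqrt P$, we get $y_1\geq cb/\sqrt P$ there. By Lemma~\ref{lemmaKK}, $\cs(\rho)=\pm I$, where
$$I=\frac1{2\pi^2}\int_{x_0}^xy_1\,dx_1\qquad\text{satisfies}\qquad\frac ca=\frac{cb}P\leq I<\frac1{2m}.$$
Abelian representations have $\cs=0$, and $1/m\geq1/(6a)$. Hence $\delta_m(K)\geq c/a$.
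\end{proof}

\begin{theorem} \label{thtwist}
For $a\geq b\geq1$, we have $c\,b\sqrt{ab}\leq T_s(K(a,b))\leq ab$. For even $n>0$, we have $cn\leq w_2(K(n,1))\leq n/2$.
\end{theorem}
\begin{proof}
For large $ab$, Theorem~\ref{thmain} and Proposition~\ref{proptwist} give $T_s\geq cm^3/a$ and $w_2\geq cm^4/a$, with $m\geq6\sqrt{ab}$. The finitely many remaining knots are not slice, so that the lower bounds hold after decreasing $c$.

Up to mirror image, $K(a,b)$ is the pretzel knot $P(2a-1,1,2b-1)$, whose $\Delta$--unknotting number is $a_2=ab$ \cite{NNU}. The knot $K(n,1)$ is a band sum of the two components of the $\pm n$--twisted Bing double of the unknot. This link bounds two disks with two intersections, paired by an embedded Whitney disk whose interior is disjoint from them and whose framing obstruction is $\pm n$ \cite[Section~3]{CST}. A cusp changes this obstruction by $\pm2$ and creates one intersection of order $2$. So $n/2$ cusps give a tower of order $2$.
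\end{proof}

\section{Topologically slice examples}

We use the surgery description of the Alexander polynomial \cite[Chapter~7]{Rol}. Let $U$ be the unknot. A {\em crossing circle} for $U$ bounds a disk which meets $U$ twice, with opposite signs. We view this disk as a thin neighborhood of an arc which joins the two intersection points, called a {\em chord}. Surgery of slope $\pm1$ on the circle inserts a clasp along the chord. Given crossing circles $\gamma_1,\gamma_2$ with disjoint disks and slopes $\pm1$, let $M$ be the hermitian matrix over $\Z[t^{\pm1}]$ of the linking numbers of their framed lifts to the infinite cyclic cover of $S^3\setminus U$. The resulting knot has unknotting number at most $2$ and Alexander polynomial $\pm\det M$.

\begin{lemma} \label{lemmachord}
Let $f_1,f_2\in(1-t)^3\Z[t^{\pm1}]$. The first chord can be modified so that $f_1+\overline{f_1}$ is added to $M_{11}$, $f_2$ is added to $M_{12}$ and $M_{22}$ is unchanged, while the resulting knot changes by two $\Delta$--moves.
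\end{lemma}
\begin{proof}
Passing a chord through $U$ moves the corresponding clasp across a strand of the knot, which is one $\Delta$--move \cite{MN}. Pass the first chord through $U$ and back. This does not change the configuration, but presents the chord as a band sum of itself with two meridians of $U$, along two thin bands. Now modify the first band by crossing changes with the chords. The new chord is still a band sum of the initial one with two meridians, so that the resulting knot differs from the initial one by two $\Delta$--moves.

Along a chord, the two strands of the crossing circle have opposite directions and lift to adjacent sheets of the cover. The two sides of the band also have opposite directions and lift to adjacent sheets, since they are joined by a meridian of $U$. Hence a crossing change between the band and the $j$--th chord consists of eight crossing changes between $\gamma_1$ and $\gamma_j$, whose contributions add up to a polynomial $f=\pm t^i(1-t)^3$. If $j=2$, this adds $f$ to $M_{12}$. If $j=1$, it adds $f+\overline f$ to $M_{11}$. Both signs can be realized, and any exponent $i$ is obtained by first leading a finger of the band around $U$. Repeating this move gives the result.
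\end{proof}

\begin{theorem} \label{thtop}
For all large $n$, there is a knot $J_n$ with trivial Alexander polynomial and unknotting number at most $2$, such that $T_s(J_n)\geq cn$ and $w_k(J_n)\geq\frac ck\left(\frac n2\right)^k$ for all $k\geq1$.
\end{theorem}
\begin{proof}
Set $a=n^2$ and $m=6n$. Each of the twist knots $K(a,1)$ and $K(a,-1)$ is obtained from $U$ by surgery on one crossing circle. Replacing the second one with its mirror image if necessary, we can assume that the two slopes are equal. Their connected sum $K$ then has a description with $\pm M=\mathrm{diag}(1-az,1+az)$. Note that $z^2=f+\overline f$ for $f=(1-t)z=-t^{-1}(1-t)^3$. By Lemma~\ref{lemmachord}, two $\Delta$--moves turn $K$ into a knot $J_n$ with
$$\pm M=\begin{pmatrix}1-az+a^2z^2&n^3(1-t)^3\\ n^3(1-t^{-1})^3&1+az\end{pmatrix}.$$
The determinant is $1+a^3z^3-n^6z^3=1$. So $J_n$ has trivial Alexander polynomial, and its unknotting number is at most $2$.

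By Proposition~\ref{proptwist}, $\Delta_K(\omega)\neq0$ and $|\sigma_K(\omega)|=2$ for large $n$. Moreover, any element of $R_m(K)$ is abelian on the second summand, so that it factors through the group of $K(a,1)$, preserving the meridian and the longitude. The paths in the proof of Proposition~\ref{proptwist} thus give $\delta_m(K)\geq c/n^2$. Since $\varepsilon_1=O(n^{-3})$, we have $\delta_m(K)-2\varepsilon_1\geq c/n^2$ for large $n$.

The knot $K$ is carried by $J_n$ and two borromean links. If $J_n$ is carried by Bing links of orders $j_1,\dots,j_N\geq1$, then Theorem~\ref{thmain}, applied to $K$, gives
$$\varepsilon_{j_1}+\dots+\varepsilon_{j_N}\geq\delta_m(K)-2\varepsilon_1\geq\frac c{n^2}.$$
With borromean links, this yields $T_s(J_n)\geq cn$. With the links of Lemma~\ref{lemmatower}, the inequalities \eqref{eqeps} and $r<2/n$ yield the bound on $w_k(J_n)$.
\end{proof}

\end{document}
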